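\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\lh}{\operatorname{lh}}

\begin{document}
\title{A Short Proof of the Factor Theorem for Rank-One Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao and Ziegler that a rank-one subshift is isomorphic to each of its infinite subshift factors. One argument covers bounded and unbounded spacer parameters. It also extends to factors that are not subshifts, which confirms a conjecture of the same authors.
\end{abstract}
\maketitle
\thispagestyle{empty}

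\section{Introduction and Definitions}
Gao and Hill \cite{GH} classified rank-one subshifts up to topological isomorphism. Gao and Ziegler determined their maximal equicontinuous factors in \cite{GZ1} and their subshift factors in \cite{GZ2}. The purpose of this paper is to give a simpler proof of the main result of \cite{GZ2}, which is the following.

\begin{theorem*}[Gao--Ziegler]
If a subshift $(Y,S)$ is a topological factor of a rank-one subshift $(X,T)$, then $Y$ is finite or the two systems are isomorphic.
\end{theorem*}

It is conjectured in \cite{GZ2} that the same holds for every topological factor. We prove this as well, and we know of no earlier proof.

A \textit{topological dynamical system} is a compact metrizable space together with a homeomorphism of it. A \textit{factor map} from $(X,T)$ to $(Y,S)$ is a continuous surjection $\varphi$ with $\varphi\circ T=S\circ\varphi$. By compactness, a one-to-one factor map is an isomorphism. A \textit{subshift} is a closed shift-invariant subset of $b^\Zz$, where $b$ is a finite alphabet, equipped with the shift $(Tx)(k)=x(k+1)$.

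A \textit{rank-one sequence} is a sequence of binary words of the form
$$ v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots v_n1^{a_{n,q_n-1}}v_n. $$
The integers $q_n\geq 2$ make up the \textit{cutting parameter}, and the integers $a_{n,i}\geq 0$ the \textit{spacer parameter}. Let $V\in 2^\Nn$ be the word that begins with every $v_n$. The associated \textit{rank-one subshift} $X$ consists of those $x\in 2^\Zz$ all of whose finite subwords occur in $V$.

The proof in \cite{GZ2} consists of two separate arguments. For bounded spacer parameters it extracts a bounded period from overlapping words, with repeated telescoping. For unbounded ones it first treats the points that contain an infinite run of $1$s, and then reconstructs the remaining points from their long spacers. It relies on results of \cite{GH} that classify the former points and show that each point decomposes uniquely into copies of $v_n$ and spacers.

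We need none of these steps. We find a \textit{marker} word that appears in $\varphi(x)$ wherever a copy of $v_n$ begins in $x$, and never begins at a spacer between copies of $v_{n+1}$. Each copy of $v_{n+1}$ therefore starts at the first marker after the preceding copy. Given two points with the same image, we apply this rule to a closest pair of copies, one from each point, and find that the points are shifts of each other.

The plan of following two overlapping blocks, and concluding that two points lie in one orbit if the subsequent spacers always agree, is taken from the bounded case of \cite{GZ2}. Comparisons of this kind go back to del Junco's work on the Chacon system \cite{dJ1,dJ2}. What we add is the marker and the choice of a closest pair, which together make the lengths of the spacers irrelevant. The only outside result we use, apart from basic facts about compactness, is the Curtis--Hedlund--Lyndon theorem.

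The theorem is proved in Sections~\ref{prelim} and~\ref{subshift}. Section~\ref{general}, which is not needed for that proof, settles the conjecture.

\section{\label{prelim}Preliminaries}
From now on $X$ is the rank-one subshift given by $(v_n)$. We write $\lh(\alpha)$ for the length of a word $\alpha$, and put $h_n=\lh(v_n)$. The word $v_{n+1}$ begins and ends with $v_n$, and $h_{n+1}\geq 2h_n$. We write $x[i,j)$ for $x(i)\cdots x(j-1)$, and say that $\alpha$ \textit{occurs at} $p$ in $x$ if $x[p,p+\lh(\alpha))=\alpha$.

\begin{definition}
An \textit{$n$-decomposition} of $x\in 2^\Zz$ is a set $E\subseteq\Zz$ such that $v_n$ occurs in $x$ at every $k\in E$, the intervals $[k,k+h_n)$ for $k\in E$ are pairwise disjoint, and $x$ equals $1$ outside these intervals. The intervals are called \textit{blocks}, and the coordinates outside them \textit{spacer coordinates}.
\end{definition}

The set $E$ determines $x$. It may be empty, or have a least or a greatest element. The next lemma is known from \cite{GH}, and we include its proof.

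\begin{lemma}\label{lem:decomp}
Every $x\in X$ has an $n$-decomposition for every $n$. If $x\neq 1^\Zz$, then the orbit of $x$ is dense in $X$.
\end{lemma}

\begin{proof}
Each finite subword of $x$ occurs in some $v_m$ with $m\geq n$. So $x$ is a limit of bi-infinite words $x_j$, each consisting of one such $v_m$ surrounded by $1$s. Since $v_m$ is a concatenation of copies of $v_n$ and $1$s, each $x_j$ has an $n$-decomposition $E_j$. Along a subsequence, the indicator functions of the $E_j$ converge to that of a set $E$. This is an $n$-decomposition of $x$, because the definition is a conjunction of conditions that each involve finitely many coordinates.

If $x$ contains a $0$, then that $0$ lies in a block for each $n$. Thus $x$ contains every $v_n$, and its orbit is dense.
\end{proof}

A factor map carries dense orbits to dense orbits. Hence, for any factor map $\varphi$ from $X$ onto an infinite system,
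\begin{equation}\label{eq:aper}
\varphi(x)\text{ is not periodic whenever }x\neq 1^\Zz.
\end{equation}

\section{\label{subshift}Subshift Factors}
In this section $\varphi$ is a factor map from $(X,T)$ onto an infinite subshift $(Y,S)$. We show that $\varphi$ is one-to-one. The first lemma supplies the set $P$ of markers.

\begin{lemma}\label{lem:marker}
The following holds for all sufficiently large $n$. Whenever $\varphi(x)=\varphi(x')$, there is a set $P\subseteq\Zz$ such that
\begin{enumerate}
\item[(i)] if $v_n$ occurs at $p$ in $x$ or in $x'$, then $p\in P$;
\item[(ii)] if $x[p,p+h_n)$ or $x'[p,p+h_n)$ is an initial segment of $1^cV$ for some $c\geq 1$, then $p\notin P$;
\item[(iii)] if $p\in P$ and $x[p,p+h_n)=x[q,q+h_n)$, then $q\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Curtis--Hedlund--Lyndon theorem \cite[Theorem 6.2.9]{LM}, a continuous shift-commuting map between subshifts is a sliding block code. So, after composing $\varphi$ with a power of $S$, there are $R\geq 1$ and a function $F$ on binary words of length $R$ such that
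$$ \varphi(x)(k)=F\big(x[k,k+R)\big) $$
for all $x\in X$ and $k\in\Zz$. The same formula defines a continuous map $\Phi$ on $2^\Nn$. Let $W=\Phi(V)$. Every finite subword of a point of $Y$ occurs in $W$. Since $Y$ is infinite, $W$ is not periodic.

Consider the compact set
\begin{equation}\label{eq:K}
K=\{1^cV\,:\,c\geq 1\}\cup\{1^\Nn\}.
\end{equation}
The word $\Phi(1^\Nn)$ is constant, and $\Phi(1^cV)$ consists of $c$ symbols followed by $W$. Neither equals $W$, as $W$ is not periodic. So $W$ lies outside the closed set $\Phi(K)$, and it has an initial segment $w$ with which no element of $\Phi(K)$ begins.

Suppose $h_n\geq\lh(w)+R$, and let $P$ be the set of coordinates at which $w$ occurs in $y=\varphi(x)=\varphi(x')$. The code computes $y[p,p+\lh(w))$ from $x[p,p+h_n)$, and equally from $x'[p,p+h_n)$. This gives (iii) and, by the choice of $w$, also (i) and (ii).
\end{proof}

Now fix $x,x'\in X$ with $\varphi(x)=\varphi(x')$. In proving $x=x'$ we may assume that they are not both $1^\Zz$. Let $n$ be as in Lemma~\ref{lem:marker}, put $h=h_{n+1}$, and choose $(n+1)$-decompositions $E$ of $x$ and $E'$ of $x'$. Call $(k,k')\in E\times E'$ a \textit{closest pair} if it minimizes $|k-k'|$.

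\begin{lemma}\label{lem:closest}
Closest pairs exist. If $(k,k')$ is a closest pair, then either $k=\max E$ and $k'=\max E'$, or else $k$ has a successor $l$ in $E$, $k'$ has a successor $l'$ in $E'$, and $l'-l=k'-k$.
\end{lemma}

\begin{proof}
Take $P$ from Lemma~\ref{lem:marker}. By (i), $P$ contains $E$ and $E'$. Starting at a spacer coordinate, one reads either $1^cv_{n+1}$ with $c\geq 1$ or nothing but $1$s. So by (ii), $P$ contains no spacer coordinate of $x$ or of $x'$. It follows that successors in $E$ and in $E'$ are given by the same nondecreasing function
$$ \sigma(k)=\min\{p\in P\,:\,p\geq k+h\}, $$
where the value $\min\emptyset=\infty$ means that there is no successor.

One of the decompositions is nonempty, say $j\in E$. The block at $j$ ends with $v_n$, so $j+h-h_n\in P$. This coordinate therefore lies in a block $[j',j'+h)$ with $j'\in E'$, which gives $-h_n<j'-j\leq h-h_n$. Thus closest pairs exist and, since $h\geq 2h_n$, their distance $d$ satisfies $d+h_n\leq h$.

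Let $(k,k')$ be a closest pair. Exchanging $x$ and $x'$ if necessary, and choosing $P$ after doing so, we may assume $k'=k+d$. If $\sigma(k)=\infty$, then $\sigma(k')=\infty$ and we are done. Otherwise let $l=\sigma(k)$. Since $v_{n+1}$ occurs in $x$ at both $k$ and $l$,
$$ x[k+d,k+d+h_n)=v_{n+1}[d,d+h_n)=x[l+d,l+d+h_n). $$
As $k+d=k'\in P$, (iii) gives $l+d\in P$. Also $l+d\geq k'+h$, and so
$$ l=\sigma(k)\leq\sigma(k')\leq l+d. $$
The minimality of $d$ now forces $\sigma(k')=l+d$.
\end{proof}

For large $n$, Lemma~\ref{lem:closest} also holds with predecessors and minima in place of successors and maxima. To see this, write $\bar z(i)=z(-i)$. Then $\{\bar z:z\in X\}$ is the rank-one subshift given by the words $v_n$ read backwards, and $\bar z\mapsto\varphi(z)$ is a factor map onto $(Y,S^{-1})$, which reversal identifies with a subshift. Apply the lemma to this map and to the reflected blocks.

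Fix $n$ large enough for both directions, take a closest pair $(k,k')$, and let $e=k'-k$. Passing to successors or to predecessors gives another closest pair with the same difference, and neither decomposition ends before the other. By induction $E'=E+e$, that is, $x=T^ex'$. Hence $\varphi(x)=S^e\varphi(x)$. Since $E\neq\emptyset$, we have $x\neq 1^\Zz$, so \eqref{eq:aper} gives $e=0$. Thus $x=x'$, and we have obtained the main theorem in the following form.

\begin{theorem}\label{thm:subshift}
Every factor map from a rank-one subshift onto an infinite subshift is an isomorphism.
\end{theorem}

It is also shown in \cite{GZ2} that a finite factor is a singleton when the spacer parameter is unbounded. This follows from Lemma~\ref{lem:decomp}. In that case $1^\Zz\in X$, and its image is a fixed point. The image of any other point has a dense orbit. In a finite factor this orbit contains the fixed point, and so consists of that point alone.

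\section{\label{general}Arbitrary Factors}
We now prove the conjecture of Gao and Ziegler.

\begin{theorem}\label{thm:general}
Every factor map from a rank-one subshift onto an infinite topological dynamical system is an isomorphism.
\end{theorem}

\begin{proof}
Let $\varphi:(X,T)\to(Y,S)$ be such a map. In Section~\ref{subshift}, the assumption that the factor is a subshift served only to prove Lemma~\ref{lem:marker}. It is therefore enough to prove that lemma without it.

Let
$$ M_n=\{z'[0,h_n)\,:\,z,z'\in X,\ \varphi(z)=\varphi(z'),\ z[0,h_n)=v_n\}. $$
Given $x,x'$ with $\varphi(x)=\varphi(x')$, put $P=\{p\,:\,x[p,p+h_n)\in M_n\}$. Then (iii) is immediate. For (i), take $z'=T^px$, and take $z=T^px$ or $z=T^px'$ as appropriate.

Suppose (ii) fails for some $x$, $x'$ and $p$. Let $z,z'$ witness that $x[p,p+h_n)\in M_n$, and let $u'=T^px$. For a suitable $u\in\{T^px,T^px'\}$, the word $u[0,h_n)$ is an initial segment of an element of the set $K$ in \eqref{eq:K}, and
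$$ \varphi(z)=\varphi(z'),\quad \varphi(u)=\varphi(u'),\quad z[0,h_n)=v_n,\quad z'[0,h_n)=u'[0,h_n). $$
Assume that this happens for infinitely many $n$, and pass to a limit of these quadruples in $X^4$. Since $K$ is closed, we obtain $z,z',u,u'\in X$ with $u[0,\infty)\in K$ and
$$ \varphi(z)=\varphi(z'),\quad \varphi(u)=\varphi(u'),\quad z[0,\infty)=V,\quad z'[0,\infty)=u'[0,\infty). $$

Choose $t_j\to\infty$ with $V(t_j)=0$ such that $T^{t_j}z$, $T^{t_j}u$ and $T^{t_j}z'$ converge, and call the first two limits $\hat z$ and $\hat u$. The sequences $T^{t_j}z'$ and $T^{t_j}u'$ have the same limit, so $\varphi(\hat z)=\varphi(\hat u)$. If $u[0,\infty)=1^cV$ with $c\geq 1$, then $T^c\hat u=\hat z$. If $u[0,\infty)=1^\Nn$, then $\hat u=1^\Zz$. In either case $\varphi(\hat z)$ is periodic. But $\hat z(0)=0$, which contradicts \eqref{eq:aper}. Hence (ii) holds for all sufficiently large $n$.
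\end{proof}

\end{document}
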